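\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\cB}{\mathcal B}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title[Regular points for non-divergence form equations]{Regular boundary points for elliptic equations in non-divergence form: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
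We determine when a uniformly elliptic operator in non-divergence form, with measurable principal coefficients and drift in $L^d$, has the same regular boundary points as the Laplace operator. For $d\ge3$, the criterion is that a positive adjoint solution obey a growth condition at the point and a Harnack-type inequality outside a thin set. Under a square Dini condition, we express the criterion through the principal coefficients alone. It follows that regular points coincide whenever the drift is in $L^d$ and the principal part is the sum of a matrix of Dini mean oscillation and a matrix in a critical Sobolev space. For every modulus of continuity that is not Dini, we give counterexamples in both directions.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be the elliptic operator
\[
Lu=a^{ij}D_{ij}u+b^iD_iu
\]
in $\bR^d$, $d\ge2$, with summation over repeated indices. The matrix $\A=(a^{ij})$ is symmetric, uniformly elliptic and measurable, and $\bb=(b^1,\dots,b^d)$ belongs to $L^d$; see Condition \ref{cond}.

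Our subject is the boundary behavior of solutions of $Lu=0$ with continuous Dirichlet data. Adapting the notation of \cite{KY}, we write $L\to\tilde L$ at $x_0$ if, in every bounded open set for which $x_0$ is an $L$-regular boundary point, it is also $\tilde L$-regular. We write $L\leftrightarrow\tilde L$ if both implications hold.

Operators in divergence form without lower-order terms always have the same regular points as $\Delta$ \cite{LSW}. In non-divergence form, $L\leftrightarrow\Delta$ was proved for H\"older coefficients by Herv\'e \cite{He} and for Dini continuous coefficients by Krylov \cite{K67}. As reported in \cite{KY}, Alkhutov \cite{Al} weakened the Dini condition somewhat and gave a discontinuous example. Continuity alone implies neither $L\to\Delta$ (Miller \cite{Mi}) nor $\Delta\to L$ (Krylov and Yastrzhembskiy \cite{KY}). Bauman \cite{B85} found a Wiener test for continuous coefficients, but its capacity depends on $L$, and it leaves open which operators satisfy $L\leftrightarrow\Delta$.

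The closest earlier result is due to Dong, Kim and Kim \cite{DKK}. They proved $L\leftrightarrow\Delta$ for $d\ge3$ when $\A$ has Dini mean oscillation and $\bb\in L^{p}$ with $p>d$; they also allow a zeroth-order term. Dini mean oscillation remains the hypothesis in the later work on the plane \cite{DKK2}, on double divergence form equations \cite{DKK3}, and on parabolic equations \cite{JKL}.

The proof in \cite{DKK} compares the Green's function of $L$ with $|x-y|^{2-d}$. In general the Green's function is governed by a positive solution $W$ of the adjoint equation \cite{B84,FS,Es}, and the comparison fails when $W$ is unbounded. This already happens for $\A=I$ and $\bb=D\log W\in L^d$, with $W=\log(1/|x|)$ near the origin. However, the Wiener test does not see thin sets, so control of $W$ outside a thin set should be enough.

We show that such control is both sufficient and necessary (Theorems \ref{T1} and \ref{T2}). For necessity, we select from the region where control fails a family of small balls that is thin for one operator and not for the other. We then compute $\log W$ up to quadratic errors, which gives a criterion involving only $\A$ (Theorem \ref{T3}). This yields an extension of the theorem of \cite{DKK} to critical drifts and discontinuous coefficients (Theorem \ref{T4}). Theorem \ref{T5} shows that the Dini condition is optimal among conditions on the modulus of continuity.

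Several ingredients are adapted from earlier work. Section \ref{s:green} carries estimates of Bauman \cite{B84}, Fabes and Stroock \cite{FS} and Escauriaza \cite{Es} over to drifts in $L^d$. Theorem \ref{wiener} is the test of \cite{B85} in our setting; compare also \cite{FJK}. The selection of balls is in the spirit of the quasiadditivity of capacity \cite{AB}. Proposition \ref{expansion} is a mean oscillation counterpart of the asymptotics of Maz'ya and McOwen \cite{MM} for square Dini continuous coefficients. When $\A\in W^{1,d}$, the equation can be written in divergence form with a drift in $L^d$, and a Wiener-type sufficient condition for such equations is given in \cite{Mo}.

Section \ref{s:main} states the results, and Section \ref{s:pre} sets up the Dirichlet problem. Sections \ref{s:green}--\ref{s:wiener} treat the Green's function, capacity and the Wiener test. The general criteria are proved in Section \ref{s:comp}, the criteria on the coefficients in Section \ref{s:coef}, and the counterexamples in Section \ref{s:ex}. The Appendix contains the proof of an a priori estimate.

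We note one limitation. Without the square Dini hypothesis of Theorem \ref{T3}, our criterion involves $W$, and we do not have a formula for it in terms of $\A$.

\section{Main Results}\label{s:main}

We take $x_0=0$ and write $B_r=B_r(0)$. All operators satisfy Condition \ref{cond}. For measurable $\A$, solutions are defined by smooth approximation, and they may depend on the approximation \cite{Na}. Our results hold for every \emph{realization} of $L$ in the sense of Definition \ref{real}. In the setting of \cite{DKK}, every realization gives the usual strong solutions.

A realization comes with a positive solution $W$ of
\[
L^*W:=D_{ij}(a^{ij}W)-D_i(b^iW)=0.
\]
We put
\[
W(E)=\int_EW,\qquad W_t(x)=\fint_{B_t(x)}W,\qquad g(x,t)=\int_t^4\frac{s\,ds}{W(B_s(x))}.
\]
A set is \emph{thin} if its classical Wiener series at $0$, formed with outer capacities, converges. The corresponding notion for the kernel $g$ is called \emph{$L$-thin} (Definition \ref{defcap}). A function $F\ge0$ is \emph{finely bounded} if $\{F>M\}$ is thin for some $M<\infty$.

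\begin{main}\label{T1}
Let $d\ge3$. Then $L\leftrightarrow\Delta$ at $0$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{r\to0}\ \frac{W(B_r)}{r^2}\int_r^1\frac{s\,ds}{W(B_s)}<\infty$;
\item[(b)] the function $\displaystyle\Theta(x)=\sup_{0<t<|x|}\Big|\log\frac{W_t(x)}{W_{|x|}(x)}\Big|$ is finely bounded.
\end{enumerate}
\end{main}

The next theorem treats each implication separately, for any two operators and in every dimension.

\begin{main}\label{T2}
Let $d\ge2$, let $L$ and $\tilde L$ have kernels $g$ and $\tilde g$, and set
\[
q_{L,\tilde L}(x)=\sup_{0<t<|x|}\frac{\tilde g(x,t)/\tilde g(x,|x|)}{g(x,t)/g(x,|x|)},\qquad 0<|x|<1.
\]
Then $L\to\tilde L$ at $0$ if and only if either $\tilde g(0,0)<\infty$, or else $g(0,0)=\infty$ and $\{q_{L,\tilde L}>M\}$ is $L$-thin for some $M$. When $L\to\tilde L$ fails, it fails in a connected open set.
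\end{main}

To state conditions on the coefficients, let
\[
\bar\A_{x,s}=\fint_{B_s(x)}\A,\qquad \omega_p(x,s)=\Big(\fint_{B_s(x)}|\A-\bar\A_{x,s}|^p\Big)^{1/p}.
\]
We say that $\A$ is VMO if $\sup_{x\in B_1}\omega_1(x,s)\to0$ as $s\to0$. We say that it has Dini mean oscillation if this supremum is integrable against $ds/s$ near $0$. Fix a smooth nonincreasing function $\varphi\not\equiv0$ on $[0,\infty)$ supported in $[0,\lambda/16)$, where $\lambda$ is the ellipticity constant. Define
\[
\Phi_P(z)=\frac{\varphi(P^{-1}z\cdot z)}{\sqrt{\det P}},\qquad
J(x,s)=\int a^{ij}(x+sz)\,D_{ij}\Phi_{\bar\A_{x,s}}(z)\,dz.
\]
Thus $J$ is $s^2$ times a mollification of $D_{ij}a^{ij}$ at scale $s$.

\begin{main}\label{T3}
Let $d\ge3$ and let $\A$ be VMO. Suppose that $\int_0^{|x|}\omega_2(x,s)^2\,ds/s$ is finely bounded. Then $L\leftrightarrow\Delta$ at $0$ if and only if
\[
\sup_{0<t<|x|}\Big|\int_t^{|x|}J(x,s)\,\frac{ds}s\Big|
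\]
is finely bounded. In particular, the answer does not depend on $\bb\in L^d$.
\end{main}

\begin{main}\label{T4}
Let $d\ge3$ and let $\A$ be VMO. If $\int_0^{|x|}\omega_1(x,s)\,ds/s$ is finely bounded, then $L\leftrightarrow\Delta$ at $0$ for every $\bb\in L^d$. These hypotheses on $\A$ hold whenever $\A=\A_1+\A_2$, where $\A_1$ has Dini mean oscillation and $\A_2\in W^{\sigma,d/\sigma}(B_2)$ for some $\sigma\in(0,1]$.
\end{main}

\begin{main}\label{T5}
Let $d\ge3$, and let $\varpi$ be a continuous, concave, nondecreasing function with $\varpi(0)=0$ and $\int_0^1\varpi(s)\,ds/s=\infty$. There are uniformly elliptic operators $L_\pm=a^{ij}_\pm D_{ij}$ with $|\A_\pm(x)-\A_\pm(y)|\le\varpi(|x-y|)$ such that $L_+\not\to\Delta$ and $\Delta\not\to L_-$ at $0$.
\end{main}

\begin{remark}
A term $cu$ can be removed as in \cite[\S3.1]{DKK}. If $\zeta$ is a positive solution of $(L+c)\zeta=0$, the substitution $u=\zeta v$ replaces $\bb$ by $\bb+2\A D\zeta/\zeta$ and $c$ by $0$. Under the hypotheses of \cite{DKK}, such a $\zeta$ exists and the new drift is in $L^p$ for some $p>d$. Hence Theorem \ref{T4} contains their theorem on regular points. The oscillation in Theorem \ref{T4} is measured in $L^1$, as in \cite{DKK}; by \cite{DKL}, the Dini condition in $L^1$ is strictly weaker than in $L^p$, $p>1$.
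\end{remark}

\begin{remark}
Theorem \ref{T4} fails for drifts in $L^p$ with $p<d$, and it fails for $d=2$. Take $\A=I$. The function $|x|$ is a solution in a punctured ball when $\bb=-(d-1)x/|x|^2$. In the plane, $1/\log(1/|x|)$ is a solution when $\bb=-2x/(|x|^2\log(1/|x|))$, and this drift is in $L^2(B_{1/2})$. In both cases the solution is a barrier, so the puncture is regular.
\end{remark}

\section{Preliminary}\label{s:pre}

\subsection{Assumptions on the coefficients}

\begin{condition}\label{cond}
The coefficients are measurable on $\bR^d$, the matrix $\A$ is symmetric, and
\[
\lambda|\xi|^2\le\A\xi\cdot\xi\le\lambda^{-1}|\xi|^2,\qquad \|\bb\|_{L^d(\bR^d)}\le\Lambda.
\]
\end{condition}

This condition is invariant under translations and dilations. Since our domains are bounded, a drift in $L^d_{\rm loc}$ can be cut off to satisfy it. We fix a ball $\cB=B_R$, $R\ge8$, containing the closure of the domain under study. Constants in $\lesssim$ and $\simeq$ depend on $d,\lambda,\Lambda,R$ unless we say otherwise. We write $d'=d/(d-1)$ and $P:D^2u=P^{ij}D_{ij}u$, and $\|\mu\|$ is the mass of a measure $\mu$.

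For smooth coefficients, we use two known estimates whose constants depend only on $d,\lambda,\Lambda$.
\begin{itemize}
\item \emph{Aleksandrov's estimate} \cite[Theorem 9.1]{GT}: if $u\in W^{2,d}_{\rm loc}(B_r)\cap C(\overline B_r)$, $Lu\ge-f$ in $B_r$ and $u\le0$ on $\partial B_r$, then $u\lesssim r\|f\|_{L^d(B_r)}$.
\item \emph{Harnack's inequality} \cite[Theorem 3.1]{Sa}: if $u\ge0$ and $Lu=0$ in $B_r$, then $\sup_{B_{r/2}}u\lesssim\inf_{B_{r/2}}u$.
\end{itemize}

\subsection{Dirichlet problem in a ball}

\begin{lemma}\label{apriori}
Suppose that the coefficients are smooth.
\begin{enumerate}
\item[(a)] Let $B_{\kappa r}(z)\subset B_{r/2}$, and let $v$ solve $Lv=-1_{B_{\kappa r}(z)}$ in $B_r$ with $v=0$ on $\partial B_r$. Then $v\lesssim r^2$ in $B_r$ and $v\ge c_\kappa r^2$ in $\overline B_{3r/4}$.
\item[(b)] Let $U$ be a bounded open set satisfying the exterior ball condition with radius $\rho$. The solution of $Lu=0$ in $U$ with data $f\in C(\partial U)$ has a modulus of continuity on $\overline U$ depending only on $d,\lambda,\Lambda,\rho$, $\sup|f|$ and the modulus of continuity of $f$.
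\end{enumerate}
\end{lemma}

The proof is given in the Appendix.

\begin{definition}\label{real}
Let $L_n$ be operators with smooth coefficients satisfying Condition \ref{cond}, such that $\A_n\to\A$ in $L^1_{\rm loc}$ and $\bb_n\to\bb$ in $L^d$. Let $W_n>0$ satisfy $L_n^*W_n=0$ in $\bR^d$ and $W_n(B_1)=1$. The sequence $(L_n,W_n)$ is a \emph{realization} of $L$ if:
\begin{enumerate}
\item[(i)] for every ball $B$ and $f\in C(\partial B)$, the $L_n$-solutions with data $f$ converge uniformly on $\overline B$ to a function $H_Bf$;
\item[(ii)] $W_n$ converges weakly in $L^{d'}_{\rm loc}$ to a function $W$.
\end{enumerate}
\end{definition}

Such $W_n$ exist: normalize the Green's function of $L_n^*$ in a large ball, send the radius and the pole to infinity, and use the classical Harnack inequality. Moreover, every sequence $(L_n,W_n)$ as above has a subsequence that is a realization. For (i), apply Lemma \ref{apriori}(b) and a diagonal argument to countable dense families of balls and polynomials. The same lemma and the maximum principle extend the convergence to all balls and data. For (ii), use \eqref{RH} below. This is the usual notion of a good solution; see \cite{CEF}. For $\Delta$ we take $L_n=\Delta$ and $W$ constant.

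\subsection{Supersolutions, subsolutions, and Perron's method}

Write $H_Bf(x)=\int f\,d\omega^x_B$. A \emph{supersolution} in an open set $U$ is a lower semicontinuous function $u>-\infty$, not identically $+\infty$ on any component, such that $u(x)\ge\int u\,d\omega_B^x$ whenever $x\in B\Subset U$. Subsolutions and solutions are defined accordingly.

Locally uniform limits of $L_n$-solutions or $L_n$-supersolutions are solutions or supersolutions, respectively. Every solution is locally such a limit. Solutions therefore satisfy Harnack's inequality and interior H\"older estimates. The strong maximum principle, the comparison principle and Perron's method follow in the standard way; see \cite[\S3.3 and Appendix]{DKK}.

For a bounded open set $\Omega$ and $f\in C(\partial\Omega)$, let $\underline H_f$ be the supremum of all subsolutions whose upper limits on $\partial\Omega$ are at most $f$. It is a solution in $\Omega$. A point $x_0\in\partial\Omega$ is \emph{regular} if $\underline H_f(x)\to f(x_0)$ as $x\to x_0$, for every $f$.

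If $u\in W^{2,d}_{\rm loc}\cap C^1$ and $Lu=0$ a.e., then $L_nu\to0$ in $L^d_{\rm loc}$. By Aleksandrov's estimate, $u$ is then a solution for every realization. If $\A$ is continuous and $\bb\in L^p$ with $p>d$, the Dirichlet problem in balls is solvable in this class. In that case our definitions agree with those of \cite{DKK}.

\section{Green's function in a ball}\label{s:green}

Let $G_B(x,y)\ge0$ denote the Green's function of a ball $B$, so that $LG_B(\cdot,y)=-\delta_y$.

\begin{theorem}
Suppose that the coefficients are smooth and that $W>0$ solves $L^*W=0$ in $\bR^d$. Then, for all $y$ and $r$,
\begin{equation}\label{RH}
W(B_{2r}(y))\lesssim W(B_r(y)),\qquad \Big(\fint_{B_r(y)}W^{d'}\Big)^{1/d'}\lesssim W_r(y),
\end{equation}
and
\begin{equation}\label{green}
G_{B_r(y)}(x,y)\simeq W(y)\int_{|x-y|}^r\frac{s\,ds}{W(B_s(y))},\qquad 0<|x-y|\le r/2.
\end{equation}
Consequently, $G_{\cB}(x,y)\simeq W(y)\,g(y,|x-y|)$ for $x,y\in\overline B_1$.
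\end{theorem}

\begin{proof}
Take $y=0$. Let $\mu\ge0$ be a measure on $\overline B_{r/2}$ and let $v=\int G_{B_r}(\cdot,z)\,d\mu(z)$. With $\mathbf n$ the unit normal, Green's identity gives
\[
\int W\,d\mu=\int_{\partial B_r}W\,(\A\mathbf n\cdot\mathbf n)\,|D_{\mathbf n}v|.
\]
Let $v_0$ be the potential of $1_{B_{r/2}}$. On $\partial B_{3r/4}$ we have $v_0\simeq r^2$ by Lemma \ref{apriori}(a), and $v$ is comparable to a constant $m$ by Harnack's inequality. The maximum principle gives $v\simeq mr^{-2}v_0$ in $B_r\setminus B_{3r/4}$, so the normal derivatives are comparable as well. Hence
\begin{equation}\label{flux}
v\simeq\frac{r^2}{W(B_{r/2})}\int W\,d\mu\quad\text{on }\partial B_{3r/4}.
\end{equation}
Taking $\mu=1_{B_{r/4}}$ and using Lemma \ref{apriori}(a), we get the doubling property. Taking $\mu=f\,dx$ and using Aleksandrov's estimate, we get $\int fW\lesssim r^{-1}W(B_{r/2})\|f\|_{L^d}$. By duality, this is the second inequality in \eqref{RH}.

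Next take $\mu=\delta_0$. By \eqref{flux} and Harnack's inequality,
\[
G_{B_r}(x,0)\simeq r^2W(0)/W(B_r)\quad\text{for }r/4\le|x|\le r/2.
\]
The difference $G_{B_r}(\cdot,0)-G_{B_{r/2}}(\cdot,0)$ is a solution in $B_{r/2}$. By the maximum principle it has this same size throughout $B_{r/2}$. Summing over dyadic radii down to the scale $|x|$ gives \eqref{green}. The last assertion follows from $B_4(y)\subset\cB\subset B_{2R}(y)$ and doubling.
\end{proof}

For a realization, \eqref{RH} passes to the limit $W$, and $L^*W=0$ in the sense of distributions. The kernels $g_n$ of $W_n$ converge to $g$ locally uniformly for $t>0$, and $g$ is continuous there. Doubling gives, for $t,t'\le3$,
\begin{equation}\label{gdoub}
g(x,t)\gtrsim\frac{t^2}{W(B_t(x))},\qquad g(x,t)\simeq g(y,t')\ \text{ if }t\simeq t'\text{ and }|x-y|\lesssim t.
\end{equation}
We use these relations repeatedly.

\section{Potential and Capacity}

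For $k\ge4$, put $r_k=2^{-k}$, $g_k=g(0,r_k)$, and
\begin{gather*}
S_k=\{r_{k+1}\le|x|\le r_k\},\\
S_k^*=\{r_{k+2}<|x|<r_{k-1}\},\qquad S_k^{**}=\{r_{k+3}<|x|<r_{k-2}\}.
\end{gather*}

\begin{definition}\label{defcap}
For a measure $\mu$ on $B_1$, let $g\mu(x)=\int g(y,|x-y|)\,d\mu(y)$. We call $\mu$ \emph{admissible} if $g\mu\le1$ on $\overline B_1$. For open $U\subset B_1$, let $\capa U$ be the supremum of $\mu(U)$ over admissible $\mu$. For any $E\subset B_1$, let $\capa E=\inf\capa U$ over open $U\supset E$. A set $E$ is \emph{$L$-thin} if
\[
\sum_k\gamma_k(E)<\infty,\qquad\text{where }\gamma_k(E)=g_k\capa(E\cap S_k).
\]
\end{definition}

For $L=\Delta$ this is classical thinness. Capacity is monotone and subadditive. Evaluating $g\mu$ at $x$ shows that
\begin{equation}\label{capball}
\capa\overline B_t(x)\lesssim1/g(x,t)\quad\text{if }B_{2t}(x)\subset B_1.
\end{equation}
In particular, $g_k\capa S_k^{**}\lesssim1$.

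\begin{lemma}\label{smear}
Let $B=\overline B_{t/8}(z)\subset B_1$ with $t\le1$, and let $d\tau=1_BW\,dx/W(B)$. Then $g\tau(x)\lesssim g(z,\max(t,|x-z|))$ for $x\in\overline B_1$.
\end{lemma}

\begin{proof}
If $|x-z|\ge t$, this follows from \eqref{gdoub}. Otherwise, by \eqref{gdoub} and Fubini's theorem,
\[
g\tau(x)\lesssim g(x,2t)+\int_0^{2t}\frac{s\,\tau(B_s(x))}{W(B_s(x))}\,ds\le g(x,2t)+\frac{2t^2}{W(B)}\lesssim g(z,t).\qedhere
\]
\end{proof}

Call $K\subset B_1$ \emph{elementary} if it is a finite union of closed balls. Let $u_K^n$ be the $L_n$-solution in $\cB\setminus K$ that equals $1$ on $K$ and $0$ on $\partial\cB$. By Lemma \ref{apriori}(b) and the comparison principle, $u^n_K$ converges uniformly to a continuous supersolution $u_K$ in $\cB$. The limit is a solution in $\cB\setminus K$.

\begin{lemma}\label{equil}
If $K$ is elementary, there is a measure $\nu$ on $\partial K$ such that
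\[
u_K\simeq g\nu\ \text{ on }\overline B_1\setminus\partial K,\qquad \capa(\operatorname{int}K)\lesssim\|\nu\|\lesssim\capa K.
\]
\end{lemma}

\begin{proof}
By the Riesz representation for $L_n$, the function $u_K^n$ is the Green potential of a measure $\mu_n$ on $\partial K$. Put $\nu_n=W_n\mu_n$. Then $u^n_K\simeq g_n\nu_n$ on $\overline B_1$, so the masses $\|\nu_n\|$ are bounded. Let $\nu$ be a weak limit of a subsequence.

Off $\partial K$ we may pass to the limit directly. Truncating the kernels gives $g\nu\lesssim1$ on all of $\overline B_1$, and hence $\|\nu\|\lesssim\capa K$. If $\mu$ is admissible, then
\[
\mu(\operatorname{int}K)\lesssim\int g\nu\,d\mu\simeq\int g\mu\,d\nu\le\|\nu\|.\qedhere
\]
\end{proof}

\section{Wiener test}\label{s:wiener}

\begin{theorem}\label{wiener}
A point $0\in\partial\Omega$ is regular if and only if $g(0,0)<\infty$ or $\bR^d\setminus\Omega$ is not $L$-thin.
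\end{theorem}

\begin{proof}
Let $E_k=S_k\setminus\Omega$ and $\gamma_k=g_k\capa E_k$. We use elementary sets $K_k\subset S_k^*$ with $E_k\subset\operatorname{int}K_k$. They can be chosen inside any neighborhood of $E_k$, with $\capa K_k$ arbitrarily close to $\capa E_k$. If $\nu_k$ is the measure of Lemma \ref{equil}, then
\begin{equation}\label{shell}
u_{K_k}(x)\simeq g(0,\max(|x|,r_k))\,\|\nu_k\|,\qquad x\in\overline B_1\setminus S_k^{**}.
\end{equation}

(Necessity) Suppose that $g(0,0)=\infty$ and $\sum\gamma_k<\infty$. Choose $K_k$ with $g_k\capa K_k\le\gamma_k+2^{-k}$. By \eqref{shell}, for large $l$ the sum $v=\sum_{k\ge l}u_{K_k}$ satisfies $v(0)<1/2$. Also $v\ge1$ on $\overline B_{r_l}\setminus(\Omega\cup\{0\})$.

Let $f=(1-|x|/r_l)_+$. The comparison principle gives $\underline H_f\le v+u_{\overline B_\eta}$ for small $\eta>0$. By Lemma \ref{equil} and \eqref{capball},
\[
u_{\overline B_\eta}(x)\lesssim g(0,|x|)/g(0,\eta)\quad\text{for }2\eta\le|x|\le1.
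\]
Letting $\eta\to0$, we get $\underline H_f\le v$ in $\Omega\cap B_1$. For each $r<r_l$ we have $\int v\,d\omega^0_{B_r}\le v(0)$, so $v<1/2$ at some point of $\partial B_r$. That point lies in $\Omega$. Since $f(0)=1$, the origin is not regular.

(Sufficiency) We first claim that there is $c>0$ with the following property. For each $\rho\in(0,1)$ there are $\delta\in(0,\rho)$ and a compact set $E\subset B_\rho\setminus\Omega$ such that, for every neighborhood $N$ of $E$, some $h\in C(\overline B_\rho)$ is a solution in $B_\rho$ outside a compact set $K\subset N$ and satisfies
\[
h\le1\ \text{ in }B_\rho,\qquad h\le0\ \text{ on }\partial B_\rho,\qquad h\ge c\ \text{ in }B_\delta.
\]

If $g(0,0)<\infty$, take $E=\{0\}$ and $K=\overline B_\eta$ with $\eta$ small. Let $h$ be defined like $u_K$, with $B_\rho$ in place of $\cB$. Comparing with the Green's function \eqref{green} for $L_n$ and letting $n\to\infty$, we find
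\[
h(x)\gtrsim\frac{g(0,|x|)-g(0,\rho)}{g(0,0)-g(0,\rho)},\qquad|x|\le\rho/2.
\]
The quotient exceeds $1/2$ in a ball $B_\delta$ independent of $\eta$.

Now let $g(0,0)=\infty$ and $\sum\gamma_k=\infty$. Since $\gamma_k\lesssim1$, there is a finite set $I$ of arbitrarily large indices, all with $\gamma_k>0$, such that $\sum_I\gamma_k\simeq1$. Take $E=\bigcup_IE_k$, and choose $K_k\subset N$ with $\capa K_k\le2\capa E_k$. Let $u=\sum_Iu_{K_k}$.

Each point lies in at most five of the sets $S_k^{**}$. So \eqref{shell} gives $u\le C$ in $\overline B_1$. It also gives $u\gtrsim1$ in $B_\delta$ with $\delta=r_{\max I+3}$, and $u\lesssim g(0,\rho)/g_{\min I}$ on $\partial B_\rho$. If $\min I$ is large, $h=(u-\max_{\partial B_\rho}u)/C$ proves the claim.

Let $w=\underline H_{f_0}$ with $f_0=|x|$, and let $M=\limsup_{x\to0}w$. Given $\varepsilon>0$, choose $\rho<\varepsilon$ so that $w\le M+\varepsilon$ in $\Omega\cap\overline B_\rho$. Any subsolution $v$ in the definition of $w$ satisfies $v\le\varepsilon$ in $\Omega\cap N$ for some neighborhood $N$ of $E$. Comparison in $(\Omega\cap B_\rho)\setminus K$ then gives $v\le\varepsilon+M(1-h)$ in $\Omega\cap B_\rho$. Thus $w\le\varepsilon+(1-c)M$ in $\Omega\cap B_\delta$. Since $\varepsilon$ is arbitrary, $M=0$.

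For small $\eta$ we also have $w\ge\eta(1-u_{\overline B_\eta})$. By the strong maximum principle, $w$ is bounded below by a positive constant outside each neighborhood of $0$. So $w$ is a barrier. Comparing $\underline H_f$ with $f(0)\pm(\varepsilon+C_\varepsilon w)$ shows that $0$ is regular.
\end{proof}

\section{Comparison of regular points}\label{s:comp}

In this section a tilde marks quantities belonging to $\tilde L$. The set $F_M=\{q_{L,\tilde L}>M\}$ is open, and we take $M\ge1$. Implicit constants are independent of $M$ in Lemma \ref{select} and Proposition \ref{thin}.

\begin{lemma}\label{select}
For each $k$ and $M$, there is a finite union $E\subset S_k^{**}$ of disjoint closed balls such that
\[
g_k\capa E\gtrsim\gamma_k(F_M),\qquad \tilde g_k\,\widetilde{\capa}\,E\lesssim M^{-1}g_k\capa E.
\]
\end{lemma}

\begin{proof}
Let $U=F_M\cap S_k^*$, which we may assume nonempty. Choose an admissible $\mu$ with compact support in $U$ and $\|\mu\|\ge\frac12\capa U$. Cover its support by finitely many balls $B_{t_j}(x_j)$ with $x_j\in U$, $t_j<|x_j|$, and
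\begin{equation}\label{bad}
\frac{\tilde g(x_j,t_j)}{\tilde g(x_j,|x_j|)}>M\,\frac{g(x_j,t_j)}{g(x_j,|x_j|)}.
\end{equation}
Order them so that $t_1\ge t_2\ge\cdots$, and put
\[
m_j=\frac1{g(x_j,t_j)},\qquad p_j(x)=m_j\,g\big(x_j,\max(t_j,|x-x_j|)\big).
\]
Define a set $I$ of indices inductively: $j\in I$ if and only if
\begin{equation}\label{greedy}
\sum_{i\in I,\ i<j}p_i(x_j)<1.
\end{equation}
If $i<j$ both belong to $I$, then $|x_i-x_j|>t_i\ge t_j$. Hence $E=\bigcup_{j\in I}\overline B_{t_j/8}(x_j)$ is a disjoint union, and it lies in $S_k^{**}$. Let $m=\sum_Im_j$.

\emph{Step 1: $\|\mu\|\lesssim m$.} Let $x\in B_{t_j}(x_j)$. If $j\in I$, then $p_j(x)=1$. If $j\notin I$, then \eqref{greedy} fails. Also $p_i(x)\gtrsim p_i(x_j)$ for $i<j$, because $t_i\ge t_j$. In either case $\sum_Ip_i(x)\gtrsim1$. Therefore
\[
\|\mu\|\lesssim\sum_{i\in I}\int p_i\,d\mu\lesssim\sum_{i\in I}m_i\,g\mu(x_i)\le m.
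\]

\emph{Step 2: $m\lesssim\capa E$.} For distinct $i,j\in I$ we have $m_jp_i(x_j)\simeq m_ip_j(x_i)$. So \eqref{greedy} gives
\[
\sum_{j\in I}m_j\sum_{i\in I}p_i(x_j)\lesssim m.
\]
By Chebyshev's inequality, there is $I'\subset I$ with $\sum_{I'}m_j\ge m/2$ and $\sum_Ip_i(x_j)\lesssim1$ for all $j\in I'$.

Given $x\in\overline B_1$, let $x_l$ be a nearest point to $x$ among the $x_i$, $i\in I'$. Then $|x_l-x_i|\le2|x-x_i|$ for $i\in I'$, and so
\[
\sum_{I'}p_i(x)\lesssim\sum_{I'}p_i(x_l)\lesssim1.
\]
Let $\tau_j$ be the measure of Lemma \ref{smear} for $\overline B_{t_j/8}(x_j)$. It follows that a fixed multiple of $\sum_{I'}m_j\tau_j$ is admissible. This proves Step 2.

Steps 1 and 2 give the first assertion. By \eqref{capball} and \eqref{bad},
\[
\tilde g_k\,\widetilde{\capa}\,E\lesssim\sum_{j\in I}\frac{\tilde g(x_j,|x_j|)}{\tilde g(x_j,t_j)}\lesssim\frac{g_km}M,
\]
and Step 2 gives the second.
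\end{proof}

\begin{proposition}\label{thin}
\begin{enumerate}
\item[(a)] If some $F_M$ is $L$-thin, then every $\tilde L$-thin set is $L$-thin.
\item[(b)] Otherwise, there is a union $E\subset B_{1/2}\setminus\{0\}$ of disjoint closed balls, accumulating only at $0$, that is $\tilde L$-thin but not $L$-thin.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $U\subset S_k^*$ be open and let $\mu$ be $L$-admissible. For $y\in U\setminus F_M$ and all $t\le2$,
\[
\tilde g(y,t)\lesssim\tilde g_k+M\,\frac{\tilde g_k}{g_k}\,g(y,t).
\]
Since $g_k\mu(U)\lesssim1$, the $\tilde g$-potential of $\mu|_{U\setminus F_M}$ is at most $CM\tilde g_k/g_k$. Hence $g_k\mu(U\setminus F_M)\lesssim M\tilde g_k\,\widetilde{\capa}\,U$. Also $\mu(U\cap F_M)\le\capa(F_M\cap S_k^*)$. Taking the supremum over $\mu$ and then the infimum over $U\supset E\cap S_k$, we obtain, for every set $E$,
\[
\gamma_k(E)\lesssim M\tilde\gamma_k(E)+\sum_{|j-k|\le1}\gamma_j(F_M).
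\]

(b) Let $E_{k,n}$ be the set of Lemma \ref{select} with $M=2^n$. For each $n$, the series $\sum_kg_k\capa E_{k,n}$ diverges and has uniformly bounded terms. We can therefore choose successive finite sets $I_n$ of indices, with any two chosen indices at least $5$ apart, such that
\[
\sum_{k\in I_n}g_k\capa E_{k,n}\simeq1.
\]
Then $\sum_{k\in I_n}\tilde g_k\,\widetilde{\capa}\,E_{k,n}\lesssim2^{-n}$. By monotonicity and subadditivity, $E=\bigcup_n\bigcup_{k\in I_n}E_{k,n}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We apply Theorem \ref{wiener}. If $\tilde g(0,0)<\infty$, the origin is always $\tilde L$-regular. If $\tilde g(0,0)=\infty$ and $g(0,0)<\infty$, the punctured ball shows that $L\not\to\tilde L$. If both are infinite, the assertion is Proposition \ref{thin}. In case (b) we use the connected open set $B_1\setminus(E\cup\{0\})$.
\end{proof}

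\begin{proof}[Proof of Theorem \ref{T1}]
Constants may now depend on the levels $M$ that occur. The kernel of $\Delta$ is comparable to $t^{2-d}$ for $t\le3$.

(Necessity) Suppose that $L\leftrightarrow\Delta$. By Theorem \ref{T2}, $g(0,0)=\infty$, the function $q_{L,\Delta}$ is bounded outside an $L$-thin set, and $q_{\Delta,L}$ is bounded outside a thin set. By Proposition \ref{thin}(a) for the pair $(\Delta,L)$, all $L$-thin sets are thin. So for $x$ outside a thin set $F$,
\begin{equation}\label{newton}
\frac{g(x,t)}{g(x,|x|)}\simeq\Big(\frac{|x|}t\Big)^{d-2},\qquad0<t\le|x|.
\end{equation}
Hence there is $\delta>0$ such that $g(x,\delta t)\ge2g(x,t)$ for these $x$ and $t$. Then
\[
g(x,t)\le g(x,\delta t)-g(x,t)\lesssim t^2/W(B_t(x)).
\]
With \eqref{gdoub}, this gives $g(x,t)\simeq t^2/W(B_t(x))$. Substituting in \eqref{newton} proves (b). For all large $k$, the set $S_k\setminus F$ is nonempty. Taking $t=|x|$ at one of its points proves (a).

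(Sufficiency) By (a), $g(0,r)\simeq r^2/W(B_r)$. Thus $g(0,r/2)\ge(1+c)g(0,r)$, and $g(0,0)=\infty$. Moreover, \eqref{newton} holds at a pair $(x,t)$ whenever $|\log(W_s(x)/W_{|x|}(x))|$ is bounded for $t\le s\le|x|$. Let $T_M$ be the open set $\{\Theta>M\}$. For every $M$, both $q_{\Delta,L}$ and $q_{L,\Delta}$ are therefore bounded outside $T_M$. Fix $M$ such that $T_M$ is thin. By Theorem \ref{T2}, it remains to show that $T_{M'}$ is $L$-thin for some $M'$.

For $x\in T_{M'}$, let $t(x)$ be the supremum of those $t<|x|$ for which
\[
|\log(W_t(x)/W_{|x|}(x))|>M'.
\]
This function is lower semicontinuous, and \eqref{newton} holds for $t(x)\le t\le|x|$. If $M'-M$ is large, doubling shows that $B_{t(x)/8}(x)\subset T_M$. Let $\tau_x$ be normalized Lebesgue measure on this ball. For $x\in T_{M'}\cap S_k^*$ and $z\in\overline B_1$,
\[
\int|z-y|^{2-d}\,d\tau_x(y)\lesssim\max(t(x),|z-x|)^{2-d}\lesssim r_k^{2-d}\Big(1+\frac{g(x,|z-x|)}{g_k}\Big).
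\]
Let $\mu$ be $L$-admissible and carried by $T_{M'}\cap S_k^*$. The measure $\int\tau_x\,d\mu(x)$ has mass $\|\mu\|\lesssim1/g_k$ and is carried by $T_M\cap S_k^{**}$. Its Newtonian potential is at most $Cr_k^{2-d}/g_k$. Therefore
\[
\gamma_k(T_{M'})\lesssim r_k^{2-d}\capa^\Delta(T_M\cap S_k^{**}),
\]
and the right-hand side is summable.
\end{proof}

\section{Conditions on the coefficients}\label{s:coef}

Here $d\ge3$ and $\A$ is VMO. Constants may also depend on $\varphi$ and on the VMO modulus. We use the following result \cite{CFL,K08}. For $1<p<\infty$ and $f\in L^p(B_1)$, the equation $\A:D^2\phi=f$ has a unique solution in $W^{2,p}(B_1)\cap W_0^{1,p}(B_1)$. It satisfies $\|\phi\|_{W^{2,p}}\le C_p\|f\|_{L^p}$, and the corresponding interior estimates hold. Rescaling a small ball to unit size does not worsen the VMO modulus.

For $x\in B_{1/2}$ and $s\le1/4$, write
\[
V=\frac W{W_s(x)}-1,\qquad o(s)=\fint_{B_s(x)}|V|\le2,
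\]
and put $\omega(s)=\omega_2(x,s)$ and $\beta(s)=\|\bb\|_{L^d(B_s(x))}$.

\begin{lemma}\label{quad}
We have $\displaystyle\fint_{B_{s/4}(x)}|\A-\bar\A_{x,s}|\,|V|\lesssim\beta+\omega^2+\omega o$, with all quantities on the right taken at $s$.
\end{lemma}

\begin{proof}
Rescale so that $B_s(x)=B_1$ and $W_s(x)=1$, and write $\bar\A=\bar\A_{x,s}$. Let $\phi$ solve
\[
\A:D^2\phi=f:=|\A-\bar\A|\,(\operatorname{sgn}V)\,1_{B_{1/4}}
\]
with zero boundary values. Using $p=2$ and $p=2d$, we get $\|\phi\|_{W^{2,2}}\lesssim\omega$ and $\|\phi\|_{C^1}\lesssim1$. The interior estimates, iterated finitely many times, give $|\phi|+|D\phi|\lesssim\omega$ in $B_{3/4}\setminus B_{1/2}$.

Take $\eta\in C_c^\infty(B_{3/4})$ with $\eta=1$ in $B_{1/2}$. Then $\A:D^2(\eta\phi)=f+h$ with $|h|\lesssim\omega$. Since $W\in L^{d'}$ and $\eta\phi\in W^{2,2d}$, we may test $L^*W=0$ with $\eta\phi$. This gives
\[
\int V(f+h)=-\int W\bb\cdot D(\eta\phi)-\int(\A-\bar\A):D^2(\eta\phi).
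\]
By \eqref{RH}, the right-hand side is $O(\beta+\omega^2)$. Finally, $\int|Vh|\lesssim\omega o$.
\end{proof}

\begin{proposition}\label{expansion}
Normalize $\varphi$ so that $-2\int_{\bR^d}\varphi'(|z|^2)\,dz=1$. There is $s_0>0$ such that, for $x\in B_{1/2}$ and $0<t<r\le s_0$,
\[
\Big|\log\frac{W_t(x)}{W_r(x)}-\int_t^rJ(x,s)\,\frac{ds}s\Big|\lesssim1+\int_t^r\big(\omega(s)^2+\beta(s)\big)\frac{ds}s.
\]
Moreover, condition (a) of Theorem \ref{T1} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: a differential identity.} Let $\Psi_P(z)=-2(\det P)^{-1/2}\varphi'(P^{-1}z\cdot z)$. For $\lambda I\le P\le\lambda^{-1}I$, this is a probability density supported in $B_{1/4}$, and $P:D^2\Phi_P=-\Div(z\Psi_P)$. Put
\[
m(s,P)=\int W(x+sz)\,\Psi_P(z)\,dz.
\]
By doubling, $m(s,P)\simeq W_s(x)$. Testing $L^*W=0$ with $\Phi_P((\cdot-x)/s)$, we get
\begin{equation}\label{ode}
s\,\partial_sm=\int W\,P:D^2\Phi_P\,dz=-\int W\big[(\A-P):D^2\Phi_P+s\,\bb\cdot D\Phi_P\big]\,dz,
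\end{equation}
where $W$, $\A$ and $\bb$ are evaluated at $x+sz$.

Let $P(s)=\int\A(x+sz)\chi(z)\,dz$, where $\chi\in C_c^\infty(B_1)$ is a fixed probability density. Then $|P(s)-\bar\A_{x,s}|+|sP'(s)|\lesssim\omega(s)$. Set $m(s)=m(s,P(s))$. Since $\int\Psi_P=1$ for all $P$,
\begin{equation}\label{mP}
|m(s)-W_s(x)|+|\partial_Pm|\lesssim o(s)\,W_s(x).
\end{equation}

\emph{Step 2: slow variation.} By \eqref{ode}, \eqref{mP} and \eqref{RH}, $|sm'/m|\lesssim\omega_d(x,s)+\beta(s)$. This tends to $0$ uniformly in $x$. So for every $\varepsilon>0$ there is $s_\varepsilon$ such that
\begin{equation}\label{slow}
(t/r)^\varepsilon\lesssim W_t(x)/W_r(x)\lesssim(r/t)^\varepsilon,\qquad t<r\le s_\varepsilon,
\end{equation}
with constants independent of $\varepsilon$. Taking $x=0$ and $\varepsilon=1/2$ gives condition (a), because $d\ge3$.

\emph{Step 3: decay of the oscillation.} Rescale as in Lemma \ref{quad}, and let $\mathbf F=(\bar\A-\A)W1_{B_{1/4}}$. Define $p\in(1,2)$ by $2/p=1+1/d'$. Interpolating between Lemma \ref{quad} and the bound $\|V\|_{L^{d'}(B_1)}\lesssim1$, we find
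\[
\|\mathbf F\|_{L^p}\lesssim Y:=\omega+\beta^{1/2}+(\omega o)^{1/2}.
\]
In $B_{1/4}$ we have
\[
\bar\A:D^2V=D_{ij}F^{ij}+\Div(\bb W1_{B_{1/4}}).
\]
Let $e$ be the convolution of the right-hand side with the fundamental solution of $\bar\A:D^2$. The Calder\'on--Zygmund and Young inequalities give $\|e\|_{L^1(B_1)}\lesssim Y$. The function $V-e$ solves a homogeneous equation with constant coefficients in $B_{1/4}$. Its gradient estimate gives, for $\theta\le1/8$,
\[
\fint_{B_\theta}\Big|V-\fint_{B_\theta}V\Big|\lesssim\theta\,o+\theta^{-d}Y.
\]
By \eqref{slow}, $W_{\theta s}(x)\gtrsim W_s(x)$ with a constant independent of $\theta$, once $s$ is small depending on $\theta$. Fix $\theta$ small, then $s_0$, and apply Young's inequality to $(\omega o)^{1/2}$. We obtain
\[
o(\theta s)^2\le\tfrac12\,o(s)^2+C\big(\omega(s)^2+\beta(s)\big),\qquad s\le s_0.
\]
Integrating against $ds/s$ and using $o\le2$, we conclude that
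\begin{equation}\label{osc}
\int_t^ro^2\,\frac{ds}s\lesssim1+\int_t^r(\omega^2+\beta)\,\frac{ds}s.
\end{equation}

\emph{Step 4: conclusion.} Since $\int D^2\Phi_P=0$, we have $|J|\lesssim\omega_1\le\omega$. For $P=P(s)$ we also have
\[
\int(\A-P):D^2\Phi_P\,dz=\int(\A-\bar\A_{x,s}):D^2\Phi_P\,dz=J(x,s)+O(\omega^2).
\]
Insert $W=W_s(x)(1+V)$ in \eqref{ode}, and use Lemma \ref{quad} and \eqref{mP}. This gives
\[
\Big|\frac{sm'(s)}{m(s)}+J(x,s)\Big|\lesssim\beta+\omega^2+\omega o.
\]
Integrate and apply \eqref{osc}.
\end{proof}

\begin{lemma}\label{wolff}
If $\mu$ is a finite measure and $\alpha>0$, then $\int_0^{|x|}\mu(B_s(x))^\alpha\,ds/s$ is finely bounded.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $x$ such that $\mu(B_s(x))>(s/|x|)^{d-2}$ for some $s<|x|/2$. Outside $Z$ the integral is bounded, because $d\ge3$. By Vitali's lemma, there are disjoint such balls $B_{s_j}(x_j)\subset S_k^*$ whose fivefold enlargements cover $Z\cap S_k$. Thus
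\[
r_k^{2-d}\capa^\Delta(Z\cap S_k)\lesssim\sum_j(s_j/r_k)^{d-2}\lesssim\mu(S_k^*),
\]
which is summable in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{expansion} with $r=|x|\le s_0$. Its error term is finely bounded, by the hypothesis and by Lemma \ref{wolff} with $\mu=|\bb|^d\,dx$ and $\alpha=1/d$. So the stated condition is equivalent to condition (b) of Theorem \ref{T1}. Condition (a) holds by the same proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $\A$ is bounded, $\omega_2^2+|J|\lesssim\omega_1$. The first assertion therefore follows from Theorem \ref{T3}.

For the second, let $p=d/\sigma$, and let $\mu$ be the finite measure on $B_2$ with density
\[
|D\A_2(y)|^d\quad\text{if }\sigma=1,\qquad \int_{B_2}\frac{|\A_2(y)-\A_2(z)|^p}{|y-z|^{2d}}\,dz\quad\text{if }\sigma<1.
\]
By the Poincar\'e and H\"older inequalities, the mean oscillation of $\A_2$ over $B_s(x)$ is at most $C\mu(B_s(x))^{1/p}$. Hence $\A_2$ is VMO, and Lemma \ref{wolff} controls its contribution to the integral. The matrix $\A_1$ is also VMO, and its contribution is bounded.
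\end{proof}

\section{Optimality of the Dini condition}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{T5}]
Choose $\theta<1/8$ so small that $\Xi=3\theta\mathbb Z^d\cap B_{1/4}$ has at least $\theta^{1-d}$ points. Put $s_j=\theta^j$. Start with $B_1$, the ball of generation $0$. The children of a ball $B_{s_j}(z)$ of generation $j$ are the balls $B_{s_{j+1}}(z+s_j\xi)$, $\xi\in\Xi$. They are disjoint and lie in $B_{s_j/2}(z)$. Let $K\ni0$ be the resulting Cantor set.

Fix $\chi\in C_c^\infty((\frac12,1))$ with $0\le\chi\le1$ and $\chi\not\equiv0$. Let $\varepsilon_j=\pm\delta\varpi(s_j)$, with one sign throughout. On the shell $s_j/2<|x-z|<s_j$ of each ball of generation $j$, set
\[
\A(x)=I+\varepsilon(|x-z|)\,\frac{(x-z)\otimes(x-z)}{|x-z|^2},\qquad\varepsilon(r)=\varepsilon_j\chi(r/s_j).
\]
Set $\A=I$ elsewhere. The shells are disjoint, so
\[
|\A(x)-\A(y)|\le C\delta\sup_j\varpi(s_j)\min(1,|x-y|/s_j)\le C\delta\varpi(|x-y|),
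\]
by the concavity of $\varpi$. For small $\delta$, the matrix $\A$ is uniformly elliptic and has the required modulus. It is continuous and there is no drift, so any realization may be used.

Let $\A_n$ retain only the shells of generations at most $n$. For a single shell, the radial function
\[
w(r)=\frac1{1+\varepsilon(r)}\exp\Big((d-1)\int_r^\infty\frac{\varepsilon(\rho)}{1+\varepsilon(\rho)}\,\frac{d\rho}\rho\Big),\qquad r=|x-z|,
\]
satisfies $\big((1+\varepsilon)w\big)'+(d-1)\varepsilon w/r=0$. This says that $\Div(w\A)=0$ in the shell. The function $w$ equals $1$ outside the ball. In the inner half-ball it equals a constant $e^{\ell_j}$, where $\ell_j$ has the sign of $\varepsilon_j$ and $|\ell_j|\simeq|\varepsilon_j|$.

The product of these functions over the retained shells is an adjoint solution for $\A_n$. By doubling, its normalizing factor is comparable to $1$. Pass to a realization. On a shell of generation $j\le n$, the product is comparable to $Q_j=\exp(\ell_0+\dots+\ell_{j-1})$. Doubling then gives
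\[
W_t(x)\simeq Q_j\qquad\text{for }x\in K,\ s_{j+1}<t\le s_j.
\]
Since $\sum\varpi(s_j)=\infty$, we have $Q_j\to\infty$ for the sign $+$ and $Q_j\to0$ for the sign $-$. Also $\ell_j\to0$, so for $x\in K$ and $t<r\le1$,
\begin{equation}\label{cantor}
(t/r)^{1/2}\lesssim\frac{W_t(x)}{W_r(x)}\lesssim(r/t)^{1/2},\qquad g(x,t)\simeq\frac{t^{2-d}}{W_t(x)}.
\end{equation}
In particular, $g(0,0)=\infty$. On $K\setminus\{0\}$, we have $q_{L,\Delta}=\infty$ for the sign $+$ and $q_{\Delta,L}=\infty$ for the sign $-$. By Theorem \ref{T2}, it suffices to show that $K$ is neither thin nor $L$-thin.

Let $B$ be a child of $B_{s_j}$ that is not centered at $0$. Let $\nu$ be the natural probability measure on $K\cap B$, which gives equal mass to balls of the same generation. Since $\#\Xi\ge\theta^{1-d}$, we have $\nu(B_t(x))\lesssim(t/s_j)^{d-1}$ for all $x$ and $t$. By \eqref{cantor},
\[
g(y,t)\lesssim g(0,s_j)(s_j/t)^{d-3/2}\qquad\text{for }y\in K\cap B,\ t\le s_j.
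\]
Hence $g\nu\lesssim g(0,s_j)$, and so $g(0,s_j)\capa(K\cap B)\gtrsim1$. The ball $B$ lies in a bounded number of shells $S_k$, all with $r_k\simeq s_j$. Thus $\sum_k\gamma_k(K)=\infty$. The same argument applies to $\Delta$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{apriori}}

(a) By scaling, assume $r=1$. The upper bound is Aleksandrov's estimate. Given $\varepsilon>0$, the pigeonhole principle provides a ball $B_\rho(y)\subset B_\kappa(z)$ with $\|\bb\|_{L^d(B_\rho(y))}\le\varepsilon$, where $\rho$ depends only on $d,\kappa,\varepsilon,\Lambda$. Let $v_0\le v$ be the Green potential of $1_{B_{\rho/2}(y)}$ in $B_1$, and let $\phi=(1-|x-y|^2/\rho^2)^m$.

For large $m=m(d,\lambda)$, we have $\A:D^2\phi\ge0$ in $B_\rho(y)\setminus B_{\rho/2}(y)$. Therefore
\[
L(\phi-C\rho^{-2}v_0)\ge-C\rho^{-1}|\bb|\quad\text{in }B_\rho(y).
\]
Aleksandrov's estimate gives $\phi\le C\rho^{-2}v_0+C\varepsilon$ there. Fixing $\varepsilon$ small, we get $v_0\gtrsim\rho^2$ on $\partial B_{3\rho/4}(y)$. Harnack's inequality in $B_1\setminus\overline B_{\rho/2}(y)$ yields $v_0\ge c_\kappa$ on $\partial B_{3/4}$. The minimum principle extends this to $\overline B_{3/4}$.

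(b) Let $y\in\partial U$ and $r_0\le\rho$. Let $w$ be the positive part of $u-\sup_{\partial U\cap\overline B_{r_0}(y)}f$, extended by zero outside $U$. For each $r\le r_0$, it is a subsolution in $B_r(y)$ that vanishes on a ball of radius $r/4$ contained in $B_{r/2}(y)$. Comparing $\sup_{B_r(y)}w-w$ with a multiple of the function $v$ from (a), we get
\[
\sup_{B_{r/2}(y)}w\le(1-c)\sup_{B_r(y)}w.
\]
Iterating, and arguing in the same way for $-u$, gives a uniform modulus of continuity at the boundary. Harnack's inequality gives a uniform interior H\"older estimate. Together these prove (b). \qed

\end{document}
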